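# Distance to equilibrium of the Ewens split–merge chain from an arbitrary initial state

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the total variation distance to equilibrium of the cycle type in the Metropolis random transposition chain for the Ewens distribution, up to an error that vanishes uniformly in time and in the initial state. For every value of the Ewens parameter, this gives the mixing time from each initial state, a criterion for cutoff, and the worst-case limit profile.

## 1. Introduction

Clusters that merge and break are usually described by kinetic equations for their mean density. If a single cluster can hold a sizeable part of the total mass, then fluctuations matter and the kinetic equation must be replaced by a Markov chain on partitions. The standard example comes from the symmetric group $S_n$, since multiplication by a transposition either merges two cycles of a permutation or splits one. Chains of this type also appear in loop models of quantum spin systems, [10], and their continuum limit is studied in [8, 14, 16].

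The Ewens distribution with parameter $\theta>0$ gives a permutation a weight proportional to $\theta^{\ell}$, where $\ell$ is its number of cycles. Its Metropolis chain proposes a random transposition and accepts a split with probability $\min\{1,\theta\}$ and a merger with probability $\min\{1,\theta^{-1}\}$. It is one of the few Metropolis algorithms that have been analysed in detail, see [5].

For $\theta=1$ we recover the random transposition shuffle. Diaconis and Shahshahani [9] proved that it has a cutoff at time $\frac12n\log n$, and Teyssier [17] found the shape of the transition, see also [12]. For general $\theta$, Diaconis and Hanlon [7] diagonalised the chain of cycle types by means of Jack polynomials and bounded its mixing time. Jiang [13] then proved cutoff at $\frac12\max\{1,\theta\}\,n\log n$ for the chain started at the identity. The spectral approach needs the values of the eigenfunctions at the starting point, and these are explicit only for special cycle types. To our knowledge, the following questions have remained open for $\theta\neq1$. What is the shape of the cutoff? Is the identity the slowest initial state? How does the mixing time depend on the initial state? We answer them for all $\theta>0$, in continuous time.

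Our tool comes from the theory of linear fragmentation. Banasiak, Poka and Shindin [2] observed that, once the loss term is integrated out, several fragmentation equations become ordinary differential equations whose coefficients are functions of one antiderivative operator $\mathcal J$. Their solutions are then powers $(I+t\mathcal J)^m$ applied to the data. We use the discrete form of this calculus to build explicit approximate solutions of the forward equation of the chain. Their error is integrable in time, which allows us to dispense with the spectrum.

Several other ideas are borrowed. Treating short cycles as independent queues, separately from the long ones, is the strategy used by Berestycki, Schramm and Zeitouni [4] for $\theta=1$. We compare generators as in Barbour's version of Stein's method, [3]. Section 4.1 is an approximate intertwining in the spirit of [6], and Section 4.2 adapts the drift and minorisation technique, [15].

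## 2. Preliminaries

Throughout, $C$ and $c$ are positive constants that depend only on $\theta$, and $\asymp$ denotes two-sided bounds with such constants. We write $\|\mu-\mu'\|=\sup_A|\mu(A)-\mu'(A)|$.

### 2.1. The chain of cycle types

Let $h=1/n$. We identify a partition $\lambda$ of an integer with the multiset $x$ of relative sizes $x_i=h\lambda_i$, and denote by $m_k$ the number of $i$ with $\lambda_i=k$. We put $|x|=\sum x_i$ and $\mathcal P_a=\{x:|x|=a\}$ for $a\in\{0,h,\dots,1\}$. Define
$$
\mathcal LF(x)=\sum_{i<j}x_ix_j\bigl[F(x^{ij})-F(x)\bigr]+\frac{\theta h}2\sum_ix_i\sum_{u=h,2h,\dots,x_i-h}\bigl[F(x^{i,u})-F(x)\bigr],\tag{2.1}
$$
where $x^{ij}$ results from merging $x_i$ and $x_j$, and $x^{i,u}$ from splitting $x_i$ into $u$ and $x_i-u$. The total jump rate is at most $\omega=\frac12\max\{1,\theta\}$.

Let $P_t=e^{t\mathcal L}$. Suppose that the Metropolis chain proposes, at rate one, the transposition of two independent uniform points. Then $P_t$ on $\mathcal P_1$ is the transition function of its cycle type over the time $\omega t$. On each $\mathcal P_a$, the operator $\mathcal L$ is reversible with respect to
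$$
\nu(x)=\prod_k\frac{(\theta/k)^{m_k}}{m_k!}.
$$
The normalised restriction of $\nu$ to $\mathcal P_1$ is the Ewens law $\mathrm{Ew}$. We study
$$
d_\lambda(s)=\|P_{ns}(\lambda,\cdot)-\mathrm{Ew}\|,\qquad \lambda\in\mathcal P_1 .
$$
This is also the distance to equilibrium on $S_n$ of the chain started from the uniform law on the conjugacy class $\lambda$, since its law remains invariant under conjugation.

### 2.2. The limit model and the results

Let $N_k(s)$, $k\ge1$, be independent queues. In the $k$-th one, customers arrive at rate $\theta$, each leaves at rate $k$, and $N_k(0)=m_k(\lambda)$. Its equilibrium is $\mathrm{Poi}(\theta/k)$, so the whole system is at distance
$$
D_\lambda(s)=\Bigl\|\bigotimes_{k\ge1}\Bigl[\mathrm{Bin}(m_k,e^{-ks})*\mathrm{Poi}\bigl(\tfrac\theta k(1-e^{-ks})\bigr)\Bigr]-\bigotimes_{k\ge1}\mathrm{Poi}\bigl(\tfrac\theta k\bigr)\Bigr\|
$$
from equilibrium. Both $d_\lambda$ and $D_\lambda$ are nonincreasing.

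**Theorem 2.1.** *For every $\theta>0$,*
$$
\lim_{n\to\infty}\ \max_{\lambda\in\mathcal P_1}\ \sup_{s\ge0}\,|d_\lambda(s)-D_\lambda(s)|=0 .
$$

Let $s_\lambda(\epsilon)=\inf\{s:d_\lambda(s)\le\epsilon\}$. A sequence of initial states has a *cutoff* if $s_\lambda(\epsilon)/s_\lambda(\epsilon')\to1$ for all $\epsilon,\epsilon'\in(0,1)$. Put
$$
s_*(\lambda)=\max_{k:\,m_k\ge1}\frac{\log m_k}{k}.
$$

**Corollary 2.2.** *Let $\theta>0$.*

(i) *For each $\epsilon\in(0,1)$, the difference $s_\lambda(\epsilon)-s_*(\lambda)$ is bounded uniformly in $\lambda$ for large $n$.*

(ii) *A sequence of initial states has a cutoff if and only if $s_*(\lambda)\to\infty$.*

(iii) *For $r\in\mathbb R$, both $d_{(1,\dots,1)}(\log n+r)$ and $\max_\lambda d_\lambda(\log n+r)$ converge to*
$$
\|\mathrm{Poi}(\theta+e^{-r})-\mathrm{Poi}(\theta)\| .
$$

For $\theta=1$, part (iii) is Teyssier's profile. The main step towards Theorem 2.1 is a nonasymptotic estimate for the long cycles. To state it, let
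$$
f_z(u)=u(1+zu)^{-3/2},\qquad \Psi_z(x)=\sum_if_z(x_i),
$$
so that $\Psi_z$ measures the mass carried by parts of size up to about $1/z$. For a law $\mu$ on $\mathcal P_1$, let $\mu^{(K)}$ be the law under which $(m_1,\dots,m_K)$ is distributed as under $\mu$, while the conditional law of the remaining parts is the same as under $\mathrm{Ew}$.

**Theorem 2.3.** *Let $p\in\mathcal P_1$, $t>0$ and $\mu=P_t(p,\cdot)$.*

(i) *If $1\le K\le n$ and $\kappa=n/K$, then*
$$
\|\mu-\mu^{(K)}\|\le C\kappa\log(e\kappa)\bigl(t^{-1}+\Psi_t(p)\bigr).
$$

(ii) *If $F$ is $1$-Lipschitz for the $\ell^1$ distance between decreasingly ordered sequences, then*
$$
|\mu(F)-\mathrm{Ew}(F)|\le C\bigl(t^{-1}+\Psi_t(p)\bigr).
$$

For comparison with (ii), Schramm's coupling [16] for $\theta=1$ leaves a discrepancy of order $1/\log t$.

## 3. Model equation

Parts of a given small size $u$ are chipped off at a rate close to $\theta h$, and each is absorbed at a rate close to $u$. If none are present initially, their mean number at time $\tau$ should be about $\theta h\varphi_\tau(u)/u$, where $\varphi_\tau(u)=1-e^{-\tau u}$. This suggests the probability measures on $\mathcal P_a$ given by
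$$
\pi_{a,\tau}(x)=\frac{\nu(x)g_\tau(x)}{Z_\tau(a)},\qquad g_\tau(x)=\prod_i\varphi_\tau(x_i).
$$
Note that $\pi_{1,\infty}=\mathrm{Ew}$. Writing partitions as ordered tuples, we have
$$
\pi_{a,\tau}(F)=\frac1{Z_\tau(a)}\sum_{\ell}\frac{\theta^\ell}{\ell!}\sum_{x_1+\dots+x_\ell=a}F(x)\prod_{i=1}^\ell\frac{h\varphi_\tau(x_i)}{x_i}.\tag{3.1}
$$
Taking $F=1$ and differentiating $Z_\tau$, we arrive at
$$
\partial_\tau Z_\tau(a)=\theta h\sum_{b<a}e^{-\tau(a-b)}Z_\tau(b),\qquad Z_0=\delta_0 .\tag{3.2}
$$
This is a discrete version of the model equation of [2, Section 3], and we solve it by the same method. Let $\mathcal Jv(a)=\sum_{b<a}v(b)$.

**Lemma 3.1.** *Let $0<\tau\le\infty$, $q=e^{-\tau h}$ and $w=1-q$. Then*
$$
Z_\tau=(I+w\mathcal J)^\theta\delta_0,\qquad Z_\tau(kh)\asymp w(1+kw)^{\theta-1},\quad 1\le k\le n.\tag{3.3}
$$
*In particular, $Z_\tau(a)\asymp Z_\tau(a')$ for $a,a'\in[\frac14,1]$.*

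*Proof.* (a) If $S$ is the shift by $h$, then $\mathcal J=S(I-S)^{-1}$. Hence $T:=\mathcal J(I+w\mathcal J)^{-1}=S(I-qS)^{-1}$ is the convolution with $(q^{k-1})_{k\ge1}$. As $dw/d\tau=hq$, equation (3.2) reads
$$
\frac{dZ}{dw}=\theta\mathcal J(I+w\mathcal J)^{-1}Z .
$$
The coefficients commute and $\mathcal J$ is nilpotent, so the first formula follows by integration.

(b) We have $I+w\mathcal J=(I-wT)^{-1}$ and $T^j\delta_0(kh)=\binom{k-1}{j-1}q^{k-j}$. The binomial series therefore gives
$$
Z_\tau(kh)=w\,\mathbb E\,\frac{(\theta)_{\xi+1}}{(\xi+1)!}\asymp w\,\mathbb E(1+\xi)^{\theta-1},\qquad \xi\sim\mathrm{Bin}(k-1,w),
$$
where $(\theta)_j$ is the rising factorial. Now $\mathbb E(1+\xi)^{-1}\le\min\{1,(kw)^{-1}\}$, and $\mathbb E(1+\xi)^j\le C_j(1+kw)^j$ for $j\in\mathbb N$. By Jensen's inequality, $\mathbb E(1+\xi)^{\theta-1}\asymp(1+kw)^{\theta-1}$. ∎

**Lemma 3.2.** *Let $a\ge\frac12$, $f\ge0$ and $I(f)=h\sum_{u=h}^1f(u)\varphi_\tau(u)/u$. Then*
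$$
\Bigl\|\sum_if(x_i)\Bigr\|_{L^2(\pi_{a,\tau})}\le C\bigl(I(f)+\sup f\bigr).
$$

*Proof.* The parts larger than $\frac18$ contribute at most $8\sup f$. By (3.1), the expected number of ordered $j$-tuples of distinct parts with sizes $u_1,\dots,u_j$ is
$$
\frac{Z_\tau(a-u_1-\dots-u_j)}{Z_\tau(a)}\prod_{i=1}^j\frac{\theta h\varphi_\tau(u_i)}{u_i}.\tag{3.4}
$$
For $j\le2$ and $u_i\le\frac18$, the ratio is bounded by Lemma 3.1. So the remaining parts contribute a sum with second moment at most $C(I(f)^2+I(f)\sup f)$. ∎

We shall apply this to $\Psi_z$ and to
$$
V_\tau(x)=(\theta-1)\sum_i\frac{x_i^2}{e^{\tau x_i}-1},\qquad
e_y(x)=\sum_ix_i\Bigl(1-\frac{\varphi_\tau((x_i-y)_+)}{\varphi_\tau(x_i)}\Bigr),\quad y\in h\mathbb N .
$$
For $V_\tau$ we use $h\sum_uue^{-\tau u}\le\tau^{-2}$. Each term of $e_y$ lies in $[0,y]$, by the concavity of $\varphi_\tau$, and the corresponding sum $I$ telescopes and is at most $y$. Finally, $f_z\le1/z$ and $I(f_z)\le2/z$. Thus, in $L^2(\pi_{a,\tau})$ with $a\ge\frac12$,
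$$
\|V_\tau\|_2\le C\tau^{-2},\qquad\|e_y\|_2\le Cy,\qquad\|\Psi_z\|_2\le C/z .\tag{3.5}
$$

The next lemma shows that the family $\pi_{a,\tau}$ is almost preserved both by the dynamics and by the absorption of a foreign part.

**Lemma 3.3.** *Let $a>0$, and let $x^{i+y}$ denote $x$ with $x_i$ replaced by $x_i+y$. Then*
$$
\pi_{a,\tau}(\mathcal LF)-a\,\partial_\tau\pi_{a,\tau}(F)=\mathrm{Cov}_{\pi_{a,\tau}}(V_\tau,F),\tag{3.6}
$$
$$
\pi_{a,\tau}\Bigl(\sum_ix_iF(x^{i+y})\Bigr)-a\,\pi_{a+y,\tau}(F)=-\frac{Z_\tau(a+y)}{Z_\tau(a)}\,\mathrm{Cov}_{\pi_{a+y,\tau}}(e_y,F).\tag{3.7}
$$

*Proof.* (a) Put $r(u)=(e^{\tau u}-1)^{-1}$. Direct calculation gives
$$
\frac{\varphi_\tau(u+v)}{\varphi_\tau(u)\varphi_\tau(v)}-1=r(u)+r(v),\qquad
h\sum_{u=h}^{v-h}\Bigl(\frac{\varphi_\tau(u)\varphi_\tau(v-u)}{\varphi_\tau(v)}-1\Bigr)=2vr(v)-2hr(h).
$$
With $U=\partial_\tau\log g_\tau=\sum x_ir(x_i)$, it follows that on $\mathcal P_a$
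$$
\frac{\mathcal Lg_\tau}{g_\tau}=\sum_ix_i(a-x_i)r(x_i)+\theta\sum_ix_i^2r(x_i)-\theta ahr(h)=aU+V_\tau-\theta ahr(h).
$$
By reversibility, $\pi_{a,\tau}(\mathcal LF)=\pi_{a,\tau}(F\,\mathcal Lg_\tau/g_\tau)$, and this vanishes for $F=1$. Hence $\pi_{a,\tau}(\mathcal LF)=\mathrm{Cov}(aU+V_\tau,F)$. Since $\partial_\tau\pi_{a,\tau}(F)=\mathrm{Cov}(U,F)$, we obtain (3.6).

(b) In (3.1), take $x_i+y$ as a new summation variable. The first term of (3.7) becomes
$$
\frac{Z_\tau(a+y)}{Z_\tau(a)}\,\pi_{a+y,\tau}\bigl((a+y-e_y)F\bigr).
$$
For $F=1$ this equals $a$. Subtracting that identity, multiplied by $\pi_{a+y,\tau}(F)$, gives (3.7). ∎

**Remark.** For $\theta=1$ we have $V_\tau=0$, so $\pi_{1,t}$ is exactly the law at time $t$ of the chain started from one cycle. This is the known product formula for factorisations of a long cycle, see [11]. For $\theta\ne1$ the formula is not exact, but by (3.5) its error is $O(\tau^{-2})$.

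## 4. Relaxation of the long cycles

We shall use the following elementary facts. A merger does not increase $\Psi_z$, a split increases it by at most $2/z$, and
$$
\Psi_z\le\Psi_{\beta z}\le\beta^{-3/2}\Psi_z,\qquad0<\beta\le1 .
$$

### 4.1. Approximate solutions

Let $B=(y_i)$ be a partition with $|B|\le\frac12$, let $a=1-|B|$ and $\tau\ge1$. Define a law $\Lambda_{B,\tau}$ on $\mathcal P_1$ by
$$
\Lambda F(B,\tau)=\Lambda_{B,\tau}(F)=\pi_{a,\tau}\bigl(F(B\cup\cdot)\bigr).
$$
We think of $B$ as the parts that have not yet joined the well mixed bulk. Let $(B_r,\tau_r)$ be the Markov process in which

- two parts $y_i,y_j$ of $B$ merge at rate $y_iy_j$;
- each part $y_i$ is deleted at rate $ay_i$;
- $\tau$ increases with speed $a$.

Here $a=1-|B_r|\ge\frac12$ at all times. We denote the generator by $\mathcal G$ and put $\mathfrak m(B,\tau)=\tau^{-2}+\sum y_i^2$.

**Lemma 4.1.** *There are nonnegative measures $\mathcal E_{B,\tau}$ on $\mathcal P_1$ and a constant $C_1$ such that*
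$$
\mathcal E_{B,\tau}(1)\le C_1\mathfrak m,\qquad\mathcal E_{B,\tau}(\Psi_z)\le C_1\mathfrak m\,\bigl(\Psi_z(B)+1/z\bigr),\tag{4.1}
$$
$$
|\Lambda P_tF(B_0,\tau_0)|\le\mathbb E|\Lambda F(B_t,\tau_t)|+\int_0^t\mathbb E\,\mathcal E_{B_r,\tau_r}\bigl(|P_{t-r}F|\bigr)\,dr .\tag{4.2}
$$
*Moreover, $\Psi_z(B_r)\le\Psi_z(B_0)$, $\mathbb E|B_r|\le C\Psi_r(B_0)$, and*
$$
\int_r^\infty\mathbb E\,\mathfrak m(B_v,\tau_v)\,dv\le\frac2{\tau_0+r/2}+2\,\mathbb E|B_r| .\tag{4.3}
$$

*Proof.* (a) We sort the jumps of $B\cup x$ according to the parts involved. Mergers within $B$ cancel in $\Lambda\mathcal L-\mathcal G\Lambda$. Jumps within $x$ are covered by (3.6), and mergers between $B$ and $x$ by (3.7). Hence
$$
\begin{aligned}
(\Lambda\mathcal L-\mathcal G\Lambda)F={}&\mathrm{Cov}_{\pi_{a,\tau}}\bigl(V_\tau,F(B\cup\cdot)\bigr)\\
&-\sum_iy_i\frac{Z_\tau(a+y_i)}{Z_\tau(a)}\mathrm{Cov}_{\pi_{a+y_i,\tau}}\bigl(e_{y_i},F((B\setminus y_i)\cup\cdot)\bigr)\\
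&+\frac{\theta h}2\sum_iy_i\sum_u\bigl[\Lambda F(B^{i,u},\tau)-\Lambda F(B,\tau)\bigr].
\end{aligned}
$$
Each term is the integral of $F$ against a signed measure. Let $\mathcal E_{B,\tau}$ be the sum of their variation measures. Then (4.1) follows from Lemma 3.1, (3.5), the additivity of $\Psi_z$ and the Cauchy–Schwarz inequality. Dynkin's formula for $r\mapsto\Lambda P_{t-r}F(B_r,\tau_r)$ gives (4.2).

(b) Neither mergers nor deletions increase $\Psi_z$. The process $v\mapsto\sum_{y\in B_v}ye^{-(r-v)y/2}$ is a supermartingale on $[0,r]$, because mergers decrease it and $a\ge\frac12$. Therefore
$$
\mathbb E|B_r|\le\sum_{y\in B_0}ye^{-ry/2}\le C\Psi_r(B_0).
$$
Finally, $\tau_v\ge\tau_0+v/2$ and $\frac d{dv}\mathbb E|B_v|\le-\frac12\mathbb E\sum_{y\in B_v}y^2$, which give (4.3). ∎

### 4.2. Arbitrary initial data

Fix $\eta\in(0,\frac12]$, $\tau_0\ge1$ and then $\varepsilon\in(0,1)$ such that
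$$
2C_1(\tau_0^{-1}+\eta)\le\tfrac14,\qquad\eta\,\varepsilon^{-1/2}\ge128(\theta+1).\tag{4.4}
$$
For $p\in\mathcal P_1$, let $B(p)$ consist of the parts smaller than $\varepsilon$, and let $\mathcal S=\{p:|B(p)|\le\eta\}$. The next two lemmas say that the chain is driven towards $\mathcal S$, and that from $\mathcal S$ it enters the family $\Lambda$ with positive probability. Their proofs are in Appendix A.

**Lemma 4.2.** *If $p\notin\mathcal S$ and $\Psi_z(p)\le\eta/12$, then*
$$
\mathcal L\Psi_z(p)\le\tfrac1{24}\partial_z\Psi_z(p)-z^{-3/2}.
$$

**Lemma 4.3.** *There is $c_0\in(0,1)$, depending only on $\theta$, such that for $p\in\mathcal S$ we can write $\Lambda_{B(p),\tau_0}=\Lambda'+\Lambda''$ with nonnegative measures satisfying $P_1(p,\cdot)\ge c_0\Lambda'$ and $\Lambda''(1)\le\frac18$.*

We can now pass from the approximate solutions to all solutions.

**Proposition 4.4.** *Assume that $|F|\le1$ and $|\Lambda F(B,\tau)|\le|B|+\tau^{-1}$ whenever $|B|\le\frac12$ and $\tau\ge1$. Then*
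$$
|P_tF(p)|\le C\bigl(t^{-1}+\Psi_t(p)\bigr),\qquad t>0,\ p\in\mathcal P_1 .
$$

*Proof.* Write $u(t,p)=P_tF(p)$.

(a) *A renewal inequality.* Let $p\in\mathcal S$, $B=B(p)$ and $N=P_1(p,\cdot)-c_0\Lambda'\ge0$, so that
$$
P_1(p,\cdot)=N-c_0\Lambda''+c_0\Lambda_{B,\tau_0}.
$$
Start the auxiliary process at $(B,\tau_0)$ and define a nonnegative measure on $[1,\infty)\times\mathcal P_1$ by
$$
Q(dr,\cdot)=\delta_1(dr)\,(N+c_0\Lambda'')+c_0\,\mathbb E\,\mathcal E_{B_{r-1},\tau_{r-1}}\,dr .
$$
By Lemma 4.1 and the assumption on $F$, for $t\ge2$,
$$
|u(t,p)|\le C\bigl(t^{-1}+\Psi_t(p)\bigr)+\int_{r\le t}|u(t-r,p')|\,Q(dr,dp').\tag{4.5}
$$
We claim that, with $\rho=1-c_0/2$, for all $z>0$ and $r_0\ge2$,
$$
Q(1)\le\rho,\qquad Q(\Psi_z)\le\rho\Psi_z(p)+\frac{C_2}z,\qquad Q(r>r_0)\le C\bigl(r_0^{-1}+\Psi_{r_0}(p)\bigr).\tag{4.6}
$$
The first term of $Q$ has mass $1-c_0+2c_0\Lambda''(1)\le1-\frac34c_0$. The second has mass at most $c_0/4$, by (4.1), (4.3) and (4.4). This proves the first bound, and the third follows from (4.1) and (4.3).

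For the second bound, we have
$$
P_1\Psi_z(p)\le\Psi_z(p)+\frac{2\omega}z\le\Psi_z(B)+\frac{\varepsilon^{-1}+2\omega}z,\qquad\Lambda'(\Psi_z)\ge\Lambda'(1)\Psi_z(B).
$$
Hence $N(\Psi_z)\le N(1)\Psi_z(B)+C/z$. Next, $\Lambda''(\Psi_z)\le\Lambda''(1)\Psi_z(B)+C/z$ by (3.5). By Lemma 4.1, the second term of $Q$ contributes at most $\frac{c_0}4(\Psi_z(B)+1/z)$. Adding these estimates and using $\Psi_z(B)\le\Psi_z(p)$ proves (4.6).

(b) *Reduction to $\mathcal S$.* Let $\Gamma=\max\{1,2C_2/(1-\rho)\}$ and
$$
z(t)=\Gamma^2+\frac t{24},\qquad W(t,p)=\Psi_{z(t)}(p)+\frac\Gamma{z(t)} .
$$
Fix $t_{\max}<\infty$. Let $M$ and $M_{\mathcal S}$ be the suprema of $|u|/W$ over $[0,t_{\max}]\times\mathcal P_1$ and $[0,t_{\max}]\times\mathcal S$, respectively. Both are finite. If $p\notin\mathcal S$ and $\Psi_{z(t)}(p)\le\eta/12$, then Lemma 4.2 gives
$$
(\partial_t-\mathcal L)W\ge z^{-3/2}-\frac{\Gamma}{24z^2}\ge0 .
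$$
Run the chain $X$ from $p$. Stop it at the first time $\sigma$ at which $X_\sigma\in\mathcal S$, or $\Psi_{z(t-\sigma)}(X_\sigma)\ge\eta/12$, or $\sigma=t$. Up to $\sigma$, the process $u(t-r,X_r)$ is a martingale and $W(t-r,X_r)$ is a supermartingale. At $\sigma$, we have $|u|\le\max\{M_{\mathcal S},12/\eta,\Gamma\}\,W$. Therefore
$$
M\le\max\{M_{\mathcal S},C\}.\tag{4.7}
$$

(c) *Contraction on $\mathcal S$.* Choose $\delta\in(0,1)$ with $\rho':=(1-\delta)^{-3/2}\frac{1+\rho}2<1$. For $r\le\delta t$, we have $W(t-r,\cdot)\le(1-\delta)^{-3/2}W(t,\cdot)$. By (4.6) and the choice of $\Gamma$,
$$
Q\bigl(W(t,\cdot)\bigr)\le\tfrac{1+\rho}2\,W(t,p).
$$
Let $t\ge2/\delta$ and split the integral in (4.5) at $r=\delta t$. For $r>\delta t$, we use $|u|\le1$ and the last bound of (4.6). Since $z(t)\le Ct$, we obtain
$$
|u(t,p)|\le(\rho'M+C)\,W(t,p).
$$
This also holds for $t<2/\delta$, where $W\ge c$. Thus $M_{\mathcal S}\le\rho'M+C$, and (4.7) bounds $M$ independently of $t_{\max}$ and $n$. It remains to note that $W(t,p)\le C(t^{-1}+\Psi_t(p))$. ∎

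### 4.3. Proof of Theorem 2.3

(i) Let $|F|\le1$ and $G=F-\mathrm{Ew}(F\mid m_1,\dots,m_K)$, so that $\mu(F)-\mu^{(K)}(F)=P_tG(p)$. If $n|B|>K$, then $|\Lambda G|\le2\kappa|B|$.

Otherwise, $B$ has no cycle longer than $K$. Condition on $(m_1,\dots,m_K)$, and let $\gamma$ be the conditional law of the longer cycles under $\mathrm{Ew}$. Under $\Lambda_{B,\tau}$, their conditional law is $g_\tau\gamma/\gamma(g_\tau)\ge g_\tau\gamma$. There are at most $\kappa$ such cycles, each of relative size above $1/\kappa$, so $1-g_\tau\le\kappa e^{-\tau/\kappa}$. Hence
$$
|\Lambda G|\le2\min\{1,\kappa e^{-\tau/\kappa}\}\le\frac{C\kappa\log(e\kappa)}\tau .
$$
We conclude by applying Proposition 4.4 to $G/(C\kappa\log(e\kappa))$.

(ii) Assume $\mathrm{Ew}(F)=0$. Extend $F$ to a $1$-Lipschitz function on all partitions with $|x|\le1$; then $|F|\le3$. Adding mass $y$ to a partition moves it by at most $y$. Hence (3.7) with $y=1-a$, together with (3.5), gives
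$$
|\pi_{a,\tau}(F)-\pi_{1,\tau}(F)|\le C(1-a)\tag{4.8}
$$
for $a\ge\frac12$. For smaller $a$, this bound is trivial.

Now take $x\sim\mathrm{Ew}$ and retain each part independently with probability $\varphi_\tau(x_i)$. The product form of $\nu$ shows that, given their total mass $a$, the retained parts have law $\pi_{a,\tau}$. By (3.4) with $\tau=\infty$,
$$
\mathrm{Ew}(um_{nu})\asymp h,\qquad u\le\tfrac12 .\tag{4.9}
$$
So the mean discarded mass is at most $Ch\sum_ue^{-\tau u}+e^{-\tau/2}\le C/\tau$. With (4.8), this yields $|\pi_{1,\tau}(F)|\le C/\tau$, and then $|\Lambda F|\le C(|B|+1/\tau)$. Proposition 4.4 completes the proof. ∎

**Remark.** The order $1/t$ in (ii) is optimal. The function $F=\sum x_ie^{-zx_i}$ is $1$-Lipschitz and satisfies $\mathcal LF\le\theta z^{-2}$. By (4.9), $\mathrm{Ew}(F)\ge c/z$ for $2\le z\le n$. Starting from one cycle and taking $z$ to be a large multiple of $t$, we get $\mathrm{Ew}(F)-P_tF\ge c/t$ for $1\le t\le cn$.

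## 5. Short cycles and the distance to equilibrium

From now on, $K=\lfloor n^{0.45}\rfloor$ and $Y_\lambda(s)=\sum_i\lambda_ie^{-s\lambda_i}$. The following lemma is proved in Appendix B.

**Lemma 5.1.** *If $s\le2\log n$ and $Y_\lambda(s)\le K$, then the law of $(m_1,\dots,m_K)$ under $P_{ns}(\lambda,\cdot)$ is within $Cn^{-1/50}$ of the law of $(N_1(s),\dots,N_K(s))$ in total variation.*

### 5.1. Bounds for the queues

A coordinatewise coupling gives, for $r>0$,
$$
D_\lambda(s_*+r)\le\sum_k\Bigl(m_k+\frac\theta k\Bigr)e^{-k(s_*+r)}\le\frac{1+\theta}{e^r-1}.\tag{5.1}
$$
Chebyshev's inequality for the binomial variable and Markov's inequality for $\mathrm{Poi}(\theta/k)$ give
$$
D_\lambda(s)\ge1-C/L\qquad\text{if }m_ke^{-ks}\ge L\text{ for some }k.\tag{5.2}
$$

Further, for each $\epsilon>0$ there is $s_0\in(0,1]$ such that
$$
D_\lambda(s_0)\ge1-\epsilon\qquad\text{for all }n\text{ and }\lambda.\tag{5.3}
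$$
To see this, take $L\ge1$ with $C/L\le\epsilon$. Choose $k_0$ so that every atom of $\bigotimes_{k\le k_0}\mathrm{Poi}(\theta/k)$ has mass at most $\epsilon/2$. This is possible because these atoms are bounded by $\prod_{\theta<k\le k_0}e^{-\theta/k}$. Let $s_0\le1/k_0$. If (5.2) does not apply, then $m_k\le eL$ for $k\le k_0$. The first $k_0$ queues then move before time $s_0$ with probability at most $s_0(\theta k_0+eLk_0^2)$, which is below $\epsilon/2$ for small $s_0$.

### 5.2. Proof of Theorem 2.1

Fix $\epsilon$, and let $L$ and $s_0$ be as above. In this proof, $O(\cdot)$ and $o(1)$ may depend on $\epsilon$ but are uniform in $\lambda$ and $s$. Define
$$
s_1=\max\Bigl\{s_0,\ \max_{k:\,m_k\ge1}k^{-1}\log(m_k/L)\Bigr\}.
$$
By (5.2) and (5.3), $D_\lambda(s_1)\ge1-\epsilon$.

(a) Let $s_1\le s\le2\log n$. Then $m_ke^{-ks}\le L$ for all $k$, and the cycles longer than $s_0^{-1}\log n$ contribute at most $1$ to $Y_\lambda(s)$. Hence $Y_\lambda(s)=O(\log^2n)$. By Hölder's inequality,
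$$
Y_\lambda(2s/3)\le n^{1/3}Y_\lambda(s)^{2/3}=O(n^{0.34}).
$$
So Lemma 5.1 applies at both $s$ and $2s/3$.

The mean of $\sum_{k\le K}N_k(2s/3)$ is at most $Y_\lambda(2s/3)+\theta(1+\log n)$. Therefore, with probability $1-o(1)$, the state $X$ of the chain at time $2ns/3$ has at most $n^{0.4}$ cycles of length at most $K$. On this event,
$$
n\Psi_{ns/3}(X)=O\Bigl(\sum_kk^{-1/2}m_k(X)\Bigr)=O\bigl(n^{0.4}+nK^{-3/2}\bigr)=O(n^{0.4}).
$$
We apply Theorem 2.3(i) with $p=X$ and $t=ns/3$, and average over $X$. As $\mu\mapsto\mu^{(K)}$ is linear, the law $\mu=P_{ns}(\lambda,\cdot)$ satisfies
$$
\|\mu-\mu^{(K)}\|\le o(1)+O\bigl(n^{0.4}K^{-1}\log n\bigr)=o(1).
$$

(b) The distance $\|\mu^{(K)}-\mathrm{Ew}\|$ equals the distance between the laws of $(m_1,\dots,m_K)$ under $\mu$ and under $\mathrm{Ew}$. The first law is given by Lemma 5.1. The second is within $o(1)$ of $\bigotimes_{k\le K}\mathrm{Poi}(\theta/k)$. This is a theorem of [1], and it also follows by averaging Lemma 5.1 at $s=2\log n$ over $\mathrm{Ew}$ and using (5.1).

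The coordinates $k>K$ change $D_\lambda(s)$ by at most $\sum_{k>K}(m_k+\theta/k)e^{-ks_0}=o(1)$. Consequently,
$$
d_\lambda(s)=D_\lambda(s)+o(1),\qquad s_1\le s\le2\log n .
$$

(c) The remaining times are covered by monotonicity. For $s\le s_1$, both distances lie in $[1-\epsilon-o(1),1]$. For $s\ge2\log n$, both are $o(1)$, by (5.1) and $s_*\le\log n$. Since $\epsilon$ is arbitrary, the theorem is proved. ∎

### 5.3. Proof of Corollary 2.2

(i) This follows from Theorem 2.1, (5.1) and (5.2), since $m_ke^{-k(s_*-r)}\ge e^r$ for $r\ge0$ when $k$ attains the maximum in $s_*$.

(ii) If $s_*\to\infty$, then cutoff follows from (i). Otherwise, (i) gives $s_\lambda(\frac12)\le\bar s$ along a subsequence, for some constant $\bar s>0$. Put $q=e^{-2\bar s}$. The law $\mathrm{Bin}(m,q)*\mathrm{Poi}(\theta(1-q))$ differs from $\mathrm{Poi}(\theta)$ for every $m\ge0$, as their generating functions show. Their distance tends to $1$ as $m\to\infty$, so it is bounded below by some $\delta>0$. Then $s_\lambda(\delta/2)\ge2\bar s$ for large $n$, and there is no cutoff.

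(iii) At $s=\log n+r$, the coordinates $k\ge2$ contribute $o(1)$ to $D_\lambda$. The law of $N_1(s)$ is within $o(1)$ of $\mathrm{Poi}(\theta+e^{-r}m_1/n)$, uniformly in $\lambda$. The function $v\mapsto\|\mathrm{Poi}(\theta+v)-\mathrm{Poi}(\theta)\|$ is nondecreasing, because the likelihood ratio is monotone. So the limit is largest for $m_1=n$. ∎

**Example.** Suppose that all cycles of $\lambda$ have the same length $k$. Then $s_*=k^{-1}\log(n/k)$, and there is a cutoff exactly when $k=o(\log n)$. At the other extreme, for a single $n$-cycle and fixed $s>0$,
$$
d_{(n)}(s)\longrightarrow\Bigl\|\bigotimes_k\mathrm{Poi}\bigl(\tfrac\theta k(1-e^{-ks})\bigr)-\bigotimes_k\mathrm{Poi}\bigl(\tfrac\theta k\bigr)\Bigr\| .
$$

## 6. Conclusion

We have shown that the distance to equilibrium of the Ewens split–merge chain is asymptotically that of a system of independent queues, for every parameter and every initial cycle type. In the time scale of the Metropolis algorithm, the mixing time from $\lambda$ is
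$$
\tfrac12\max\{1,\theta\}\;n\Bigl(\max_{k:\,m_k\ge1}\frac{\log m_k}k+O(1)\Bigr),
$$
and the identity is asymptotically the slowest initial cycle type. The proof replaces Jack polynomials with product measures normalised by $(I+w\mathcal J)^\theta\delta_0$, which solve the forward equation up to an integrable error.

On $S_n$ itself, our results cover the uniform law on any conjugacy class as the initial condition. They do not cover a start from one fixed permutation other than the identity, where the labels must be randomised as well.

## Appendix A. Proofs of the lemmas of Section 4.2

### A.1. Proof of Lemma 4.2

Put $H=\sum p_if_z(p_i)$, and note that $\partial_z\Psi_z\ge-\frac32H$. The parts smaller than $2/z$ have total mass at most $3^{3/2}\Psi_z(p)\le\eta/2\le\frac14$.

(a) The function $f_z$ is subadditive, and it decreases on $[2/z,\infty)$. So $f_z(u)+f_z(v)-f_z(u+v)$ is nonnegative, and it is at least $f_z(u)$ when $v\ge2/z$. If $p_i\le\frac12$, then the other parts of size at least $2/z$ have mass at least $\frac14$. A part larger than $\frac12$ contributes at most $z^{-3/2}$ to $H$. Hence the mergers contribute at most $-\frac18(H-z^{-3/2})$ to $\mathcal L\Psi_z$.

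The splits contribute at most $\theta h\sum_{u\le1}z^{-3/2}u^{-1/2}\le2\theta z^{-3/2}$. Thus
$$
\mathcal L\Psi_z\le-\tfrac18H+\bigl(2\theta+\tfrac18\bigr)z^{-3/2}.
$$

(b) Since $p\notin\mathcal S$, the parts in $[2/z,\varepsilon)$ have mass at least $\eta/2$. In particular, $z\varepsilon>2$. Using (4.4),
$$
H\ge\tfrac\eta2f_z(\varepsilon)\ge\tfrac\eta4\varepsilon^{-1/2}z^{-3/2}\ge32(\theta+1)z^{-3/2}.
$$
Consequently, $\mathcal L\Psi_z\le-\frac1{16}H-z^{-3/2}\le\frac1{24}\partial_z\Psi_z-z^{-3/2}$. ∎

### A.2. Proof of Lemma 4.3

Let $B=B(p)$ and $a=1-|B|\ge\frac12$.

(a) For $\tau=\tau_0$ we have $h/2\le w\le\tau_0h$, so (3.3) gives $Z_{\tau_0}(a)\ge ch$. Since $\varphi_{\tau_0}(u)\le\tau_0u$, a partition $x$ with $\ell$ parts satisfies
$$
\pi_{a,\tau_0}(x)\le C(\theta\tau_0)^\ell h^{\ell-1}.
$$
There are at most $h^{1-\ell}$ ordered $\ell$-tuples with sum $a$. By (3.1), the probability of having $\ell$ parts is therefore at most $C(\theta\tau_0)^\ell/\ell!$. Choose $\ell_0$, depending only on $\theta$, so that the probability of having more than $\ell_0$ parts is at most $\frac18$. Let $\Lambda'$ be the contribution to $\Lambda_{B,\tau_0}$ of those $x$ with at most $\ell_0$ parts, and let $\Lambda''$ be the rest.

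(b) Let $R$ be the matrix of jump rates. Since $\mathcal L+\omega I\ge R$ entrywise, $P_1\ge e^{-\omega}R^j/j!$ for every $j$. Given $x$ with $\ell\le\ell_0$ parts, we reach $B\cup x$ from $p$ in two stages.

First, merge the parts of $p$ outside $B$. This takes fewer than $1/\varepsilon$ jumps, each of rate at least $\varepsilon^2$. Next, split off the parts of $x$ one at a time, keeping a largest one to the end. This takes $\ell-1$ jumps, each of rate at least $\theta h/(4\ell)$. Hence $P_1(p,B\cup x)\ge ch^{\ell-1}$, and comparison with (a) gives $P_1(p,\cdot)\ge c_0\Lambda'$. ∎

## Appendix B. Proof of Lemma 5.1

We use the generator $n\mathcal L$. Under it, cycles of lengths $k$ and $l$ merge at rate $kl/n$. A $k$-cycle splits into $(j,k-j)$ at rate $\theta k/(2n)$ for each $1\le j<k$. For a state $\lambda$ and $\rho\ge0$, put
$$
Y=\sum_{\lambda_i\le2K}\lambda_ie^{-\rho\lambda_i}.
$$

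(a) *Comparison of the generators.* Let $\mathcal Q$ be the generator of the first $K$ queues, let $|G|\le1$, and set $H=e^{\rho\mathcal Q}G$. Let $\mathbf e_k$ be the unit vectors, with $\mathbf e_k=0$ for $k>K$. Write $\Delta_kH(m)=H(m+\mathbf e_k)-H(m)$ and $w_k=e^{-k\rho}\mathbf 1_{k\le K}$. An additional customer matters only if it stays until time $\rho$, and the lifetimes are independent. Hence
$$
|\Delta_kH|\le2w_k,\qquad|\Delta_k\Delta_lH|\le4w_kw_l .
$$

A merger of lengths $k$ and $l$ changes $H$ by
$$
[H(m-\mathbf e_k)-H(m)]+[H(m-\mathbf e_l)-H(m)],
$$
up to an error of at most $4w_kw_l+2w_{k+l}\le6w_kw_l$. Weighted by the rates, these errors sum to at most $3Y^2/n$. The main terms give the departures in $\mathcal Q$, with the rate $k$ replaced by $k(1-k/n)$. This replacement costs at most $2KY/n$.

A split of $k$ into $(j,k-j)$ changes $H$ by $\Delta_jH+\Delta_{k-j}H$, up to an error of at most $2w_k+4w_jw_{k-j}\le6e^{-k\rho}\mathbf 1_{k\le2K}$. Weighted by the rates, these errors sum to at most $6\theta KY/n$. The main terms give the arrivals in $\mathcal Q$, with the rate $\theta$ in queue $j$ replaced by $\theta(1-M_j/n)$, where $M_j=\sum_{k\le j}km_k$. Since $w_jM_j\le Y$, this replacement costs at most $2\theta KY/n$. Altogether,
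$$
|n\mathcal LH-\mathcal QH|\le C(Y+K)Y/n.\tag{B.1}
$$

(b) *Control of $Y$.* Let $Y_r$ be the value of $Y$ at the state of the chain at time $r\in[0,s]$, with $\rho=s-r$. Then $Y_0\le K$. The drift of $Y_r$ has three parts.

- The explicit time dependence and the loss of merging cycles together give $n^{-1}\sum_{\lambda_i\le2K}\lambda_i^3e^{-\rho\lambda_i}\le4K^2Y/n$.
- The cycles created by mergers give at most $2KY^2/n$.
- The splits give at most $\theta\sum_{j\le2K}je^{-j\rho}$, whose time integral is at most $2\theta K$.

Let $b=n^{0.47}$, and let $\sigma$ be the first time at which $Y_r\ge b$. Before $\sigma$, the first two contributions are at most $\alpha Y_r$, where $\alpha=(4K^2+2Kb)/n$ and $\alpha s\le C$. By Gronwall's lemma, $\mathbb E\,Y_{\sigma\wedge s}\le CK$. Therefore
$$
\mathbb P(\sigma\le s)\le CK/b .
$$

(c) Let $m(r)$ be the vector of the first $K$ cycle counts at time $r$. Apply Dynkin's formula to $(e^{(s-r)\mathcal Q}G)(m(r))$, stopped at $\sigma\wedge s$. By (B.1),
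$$
\bigl|\mathbb E\,G(m(s))-e^{s\mathcal Q}G(m(0))\bigr|\le2\,\mathbb P(\sigma\le s)+\frac{Csb^2}n\le Cn^{-1/50}.
$$
Taking the supremum over $G$ completes the proof. ∎
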